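# Sharp stability for the broken non-abelian X-ray transform in Minkowski space and on globally hyperbolic spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace St-Amant's stability estimate for the broken non-abelian X-ray transform by a two-sided estimate. His constant $C\varepsilon^{-4}$ becomes $C_*\varepsilon^{-5/2}$, with optimal exponent and optimal $C_*$, and we determine exactly how stability degenerates at the boundary of the causal diamond. We then prove Lipschitz stability modulo the true gauge group on every globally hyperbolic spacetime of dimension at least three, where only injectivity was known. In the same generality we find the optimal Hölder exponent for $L^2$ data and the minimax rate for noisy data.

## 1. Previous and new results

A *connection* is a smooth $\mathfrak u(n)$-valued one-form $A$. Its parallel transport $P^A$ solves $\dot U+A(\dot\gamma)U=0$. For a broken light ray $x\to y\to z$ put
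$$S^A_{z\leftarrow y\leftarrow x}=P^A_{z\leftarrow y}P^A_{y\leftarrow x}.$$
Gauge transformations act by $A\triangleleft\psi=\psi^{-1}d\psi+\psi^{-1}A\psi$. Matrices and matrix-valued covectors carry Hilbert–Schmidt norms. Given connections $A,B$, write
$$D\varphi=d\varphi+A\varphi-\varphi B .$$
If $\varphi$ is unitary, then $D\varphi=\varphi(A\triangleleft\varphi-B)$, so $|D\varphi|=|A\triangleleft\varphi-B|$.

### 1.1 What was known

In $\mathbb R^{1+3}$ write $y=(t,\mathbf y)$ and $r=|\mathbf y|$. For $0<\varepsilon<1/2$ let
$$\mathbb D=\{r<1-|t|\},\qquad \mho_\varepsilon=\mathbb D\cap\{r<\varepsilon\},\qquad N_\varepsilon=\mathbb D\setminus\mho_\varepsilon .$$
In this setting connections are smooth on $\overline{\mathbb D}$. Chen, Lassas, Oksanen and Paternain [CLOP] proved that $S^A$, for $x,z\in\mho_\varepsilon$, determines $A$ up to gauge transformations equal to $I$ on $\mho_\varepsilon$. We call these the *true gauge group*.

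Let $\mathcal F_\varepsilon$ be the set of pairs $(x,y)$ with $y\in N_\varepsilon$ and $x\in\mho_\varepsilon$ on the past light cone of $y$. It carries the measure $dx\,dy$, where $dx$ is Euclidean measure on the cone. Put $z_y=(t+r,0)$ and
$$Q(x,y)=(S^A_{z_y\leftarrow y\leftarrow x})^{-1}S^B_{z_y\leftarrow y\leftarrow x},\qquad \varphi(y)=P^A_{y\leftarrow z_y}P^B_{z_y\leftarrow y}.$$
Let $\partial$ be the derivative in $y$ along the Euclidean unit vector pointing from $x$ to $y$. The main theorem of St-Amant [S1, Theorem 1.4] is
$$\|D\varphi\|_{L^2(N_\varepsilon)}\le C\varepsilon^{-4}\|\partial Q\|_{L^2(\mathcal F_\varepsilon)}. \tag{1}$$
He writes $D\varphi$ as $A-B-d_{E(A,B)}p$ with $p=I-\varphi$, and uses the operator norm on covectors, which is equivalent to ours and no larger. The gauge $\varphi$ is normalised to be $I$ only on the axis $r=0$.

For light-sink connections, that is $A(\partial_t)=A(\partial_r)$, bounded in $H^k$ with $k\ge5$, he deduces Hölder stability for $L^2$ data with exponent $\frac{k-4}{k-3}$. He also obtains the rate $J^{-\frac{k}{2k+4}\cdot\frac{k-4}{k-3}}$ from $J$ noisy samples [S1, Lemma 4.1, Theorem 4.2].

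Injectivity was later proved on Riemannian manifolds by St-Amant [S2], and on globally hyperbolic spacetimes by Oksanen and Zhang [OZ, Theorem 2.1]. I know of no stability estimate for this transform on curved spacetimes, and of no optimality result.

### 1.2 The sharp estimate in Minkowski space

Put
$$u=1+t-r,\qquad \sigma=\min(u,\varepsilon),\qquad N'_\varepsilon=N_\varepsilon\cap\{u\ge2\varepsilon\},\qquad C_*=\Big(\frac{15}{2\sqrt2\,\pi}\Big)^{1/2}.$$
The past boundary of $\mathbb D$ is $u=0$.

**Theorem 1.**

(a) One has $D\varphi=a\,(dt+dr)+b$ with $b(\partial_t)=b(\partial_r)=0$. With absolute implied constants,
$$\|\partial Q\|_{L^2(\mathcal F_\varepsilon)}^2\asymp\int_{N_\varepsilon}\Big(\varepsilon^2\sigma|a|^2+\frac{\varepsilon^3\sigma^2}{r^2}|b|^2\Big)dy .$$

(b) For all $A$, $B$ and $\varepsilon$,
$$\|D\varphi\|_{L^2(N'_\varepsilon)}\le C_*\varepsilon^{-5/2}\|\partial Q\|_{L^2(\mathcal F_\varepsilon)}.$$

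(c) Suppose that $\inf_\psi\|A\triangleleft\psi-B\|_{L^2(N'_\varepsilon)}\le C\|\partial Q\|_{L^2(\mathcal F_\varepsilon)}$ for all $A,B$, where $\psi$ ranges over all smooth maps $N_\varepsilon\to U(n)$. Then $C\ge(1-2\varepsilon)C_*\varepsilon^{-5/2}$. If $N'_\varepsilon$ is replaced by $N_\varepsilon$, no finite $C$ works.

(d) For fixed $A,B$, as $\varepsilon\to0$,
$$\|D\varphi\|_{L^2(N_\varepsilon)}\le (C_*+o(1))\,\varepsilon^{-5/2}\|\partial Q\|_{L^2(\mathcal F_\varepsilon)}.$$

Parts (a)–(c) also hold with $z_y$ replaced by $(t+r-\varepsilon,\varepsilon\mathbf y/r)$. In that case $\varphi=I$ on $r=\varepsilon$.

If $C$ in (1) may depend on $A$ and $B$, then (d) improves (1). If $C$ is meant to be uniform, then (c) shows that (1) fails near $u=0$, and (a) and (b) are its sharp replacement. The argument in [S1] uses that the fibres of $\mathcal F_\varepsilon$ have volume comparable to $\varepsilon^3$, which is not the case when $u\ll\varepsilon$.

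### 1.3 Globally hyperbolic spacetimes

Let $(M,g)$ be globally hyperbolic of dimension $m\ge3$. Let $\mho\subset M$ be connected and open, and put
$$\mathbb D=I^+(\mho)\cap I^-(\mho),\qquad N=\mathbb D\setminus\mho,\qquad\Sigma=\partial\mho\cap\mathbb D.$$
Our only assumption is that $N$ is an $m$-manifold with smooth timelike boundary $\Sigma$. This covers the tubes in [CLOP], [S1] and [OZ]. Cut points and conjugate points may occur in $\mathbb D$.

Fix a complete Riemannian metric on $M$, which defines all norms and measures. Let $\pi:L^\pm M\to M$ be the bundles of unit future and past null vectors. For $\ell=(y,v)\in L^\pm M$, let $\gamma_\ell$ be the null geodesic parametrised by Riemannian arc length. Its cut time is
$$\operatorname{cut}(\ell)=\sup\{s\ge0:\gamma_\ell(s)\notin I^\pm(y)\}.$$

Let $\mathcal L^\pm$ consist of those $\ell$ with $y\in N$ such that $\gamma_\ell$ first meets $\Sigma$ at a time $\tau(\ell)\in[0,\operatorname{cut}(\ell))$ and crosses it transversally into $\mho$ there. Let $U^A(\ell)$ be parallel transport along $\gamma_\ell$ from $\gamma_\ell(\tau(\ell))$ back to $y$. The broken rays and the transform are
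$$\mathcal B=\{(\alpha,\beta)\in\mathcal L^-\times\mathcal L^+:\pi\alpha=\pi\beta\},\qquad S^A(\alpha,\beta)=U^A(\beta)^{-1}U^A(\alpha).$$
When prolonged slightly, these rays end in $\mho$ without passing a cut point. So $S^A|_{\mathcal B}$ is determined, by continuity, by the data used in [CLOP] and [OZ].

For compact $K\subset N$, let $\mathscr G_K$ be the set of smooth $U(n)$-valued maps that are defined near $K$ in $N$ and equal $I$ on $\Sigma$. Define the pseudometric
$$d_K(A,B)=\inf_{\psi\in\mathscr G_K}\|A\triangleleft\psi-B\|_{L^2(K)}.$$
Collapsing a thin collar of $\Sigma$ shows that the infimum is unchanged if we require $\psi=I$ near $\Sigma$. Such a $\psi$ extends smoothly by $I$ to $\mho$. Thus $d_K$ is the distance modulo the true gauge group, localised to $K$.

For an integer $k\ge1$ and $R>0$, let $\mathcal A^k_R$ be the set of connections with $\|A\|_{C^1(N)}+\|A\|_{H^k(N)}\le R$.

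**Theorem 2.** For each compact $K\subset N$ there is a compact $\mathcal K\subset\mathcal B$ with the following properties. Write $Q=(S^A)^{-1}S^B$.

(a) There is a constant $C$, independent of $A$, $B$, $n$ and $q\in[1,\infty]$, such that for all $A,B$ there is a smooth matrix function $\varphi$ near $K$, equal to $I$ on $\Sigma$, with
$$\|D\varphi\|_{L^q(K)}+\|\operatorname{dist}(\varphi,U(n))\|_{L^q(K)}\le C\|Q-I\|_{W^{1,q}(\mathcal K)}.$$
If $S^A-S^B$ has operator norm at most $1/2$ on $\mathcal K$, then some $\psi\in\mathscr G_K$ satisfies
$$\|A\triangleleft\psi-B\|_{L^q(K)}\le 2C\|Q-I\|_{W^{1,q}(\mathcal K)}.$$

(b) For $A,B\in\mathcal A^k_R$, with $C$ now depending also on $n,k,R$,
$$d_K(A,B)\le C\|S^A-S^B\|_{H^1(\mathcal K)},\qquad d_K(A,B)\le C\|S^A-S^B\|_{L^2(\mathcal K)}^{k/(k+1)}.$$

(c) If $K$ has nonempty interior, both estimates in (b) are optimal. In the first, $H^1(\mathcal K)$ cannot be replaced by $H^s$ with $0\le s<1$ on any compact smooth domain in $\mathcal B$. In the second, the exponent cannot be increased, even if the norm is replaced by that of $L^\infty(\mathcal B)$.

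Now suppose we observe $(\Gamma_l,Y_l)$ for $l=1,\dots,J$, where
$$Y_l=S^A(\Gamma_l)+\mathcal E_l .$$
The rays $\Gamma_l\in\mathcal B$ are i.i.d. with a known density $\nu$ that has a positive lower bound on each compact set. The real and imaginary parts of the entries of the $\mathcal E_l$ are independent standard normal variables, independent of the rays.

**Theorem 3.** If $k\ge m$ and $K$ has nonempty interior, then
$$\inf_{\hat A}\ \sup_{A\in\mathcal A^k_R}\big(\mathbb E_A\,d_K(\hat A,A)^2\big)^{1/2}\asymp J^{-k/(2k+m+2)},$$
where the infimum is over all estimators.

The same method applies to the gauge and the rays used in [S1].

**Theorem 4.** In Minkowski space, let $K\subset\operatorname{int}N_\varepsilon$ be compact with nonempty interior. Consider light-sink connections with $\|A\|_{C^1(N_{\varepsilon/2})}+\|A\|_{H^k(N_{\varepsilon/2})}\le R$, and the data $S^A_{z_y\leftarrow y\leftarrow x}$ on $\mathcal F_\varepsilon$. Then
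$$\|A-B\|_{L^2(K)}\le C\|S^A-S^B\|_{L^2(\mathcal F_\varepsilon)}^{k/(k+1)},$$
and the exponent is optimal. If $k\ge4$ and rays are sampled from $\mathcal F_\varepsilon$ as above, the minimax rate in $L^2(K)$ is $J^{-k/(2k+6)}$.

For $k=5$, the Hölder exponent rises from $1/2$ to $5/6$, and the rate improves from $J^{-5/28}$ to $J^{-5/16}$.

Theorems 2–4 concern compact subsets of the region outside $\mho$, and their constants depend on $K$. The rates are attained by a minimum-distance estimator. We make no claim about posterior distributions.

## 2. Proof of Theorem 1

The following observation gives lower bounds that are valid in every gauge.

**Lemma 5.** Let $O\subset\mathbb R^m$ be open. Let $\omega$ be a real one-form with compact support in $O$ that is $L^2$-orthogonal to every smooth closed one-form on $O$. Then for every smooth $\psi:O\to U(n)$,
$$\|i\omega I+\psi^{-1}d\psi\|_{L^2(O)}\ge\|i\omega I\|_{L^2(O)}.$$

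*Proof.* Expand the square. The cross term is twice the pairing of $\omega$ with the real closed form $-i\operatorname{tr}(\psi^{-1}d\psi)$, so it vanishes. ∎

Steps 1–4 apply to either choice of $z_y$.

**Step 1: an exact formula.** We begin with the identity found in [S1]. Since $Q=P^A_{x\leftarrow y}\,\varphi(y)\,P^B_{y\leftarrow x}$, the transport equations give
$$\partial Q=P^A_{x\leftarrow y}\,D\varphi(v)\,P^B_{y\leftarrow x},$$
where $v$ is the unit vector from $x$ to $y$. Hence $|\partial Q|=|D\varphi(v)|$.

The point $z_y$ stays fixed as $y$ moves along the ray towards it. The transport equations therefore also give $D\varphi(\partial_t-\partial_r)=0$. This is the decomposition in (a), and $|D\varphi|^2=2|a|^2+|b|^2$.

Fix $y\in N_\varepsilon$ and put $e=\mathbf y/r$. The fibre of $\mathcal F_\varepsilon$ over $y$ consists of the points $x=(t-s,\mathbf x)$ with $s=|\mathbf y-\mathbf x|$ and
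$$\mathbf x\in E_y=\{|\mathbf x|<\varepsilon,\ \ |\mathbf x|+s<r+u\}.$$
The second inequality says that $x$ lies above the past boundary of $\mathbb D$. It automatically lies below the future boundary.

We have $dx=\sqrt2\,d\mathbf x$ and $v=(1,\theta)/\sqrt2$, where $\theta=(\mathbf y-\mathbf x)/s$. If $\theta_\perp$ is the component of $\theta$ orthogonal to $e$, then
$$\sqrt2\,D\varphi(v)=(1+\theta\cdot e)\,a+b(\theta_\perp).$$
The set $E_y$ is invariant under rotations about $e$. Averaging over them removes the cross term and replaces $|b(\theta_\perp)|^2$ by $\frac12|\theta_\perp|^2|b|^2$. Therefore
$$\|\partial Q\|^2_{L^2(\mathcal F_\varepsilon)}=\int_{N_\varepsilon}\big(W_1|a|^2+W_2|b|^2\big)dy, \tag{2}$$
where
$$W_1=2^{-1/2}\int_{E_y}(1+\theta\cdot e)^2\,d\mathbf x,\qquad W_2=2^{-3/2}\int_{E_y}|\theta_\perp|^2\,d\mathbf x .$$
Since $\mathbf x\cdot e<\varepsilon\le r$, we have $\theta\cdot e>0$. Thus $W_1\asymp|E_y|$.

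**Step 2: proof of (a).** Put $\xi=\mathbf x\cdot e$ and $\rho=|\mathbf x-\xi e|$, so that $|\theta_\perp|=\rho/s$. For $\rho>0$, the second inequality defining $E_y$ reads
$$\frac{\rho^2}{|\mathbf x|+\xi}+\frac{\rho^2}{s+r-\xi}<u. \tag{3}$$

On the cylinder $\{\varepsilon/4<\xi<\varepsilon/2,\ \rho^2<\varepsilon\sigma/4\}$ we have $|\mathbf x|<\varepsilon$, and the left side of (3) is at most $3\rho^2/\varepsilon<u$. So $E_y$ contains this cylinder. Since $s\le2r$,
$$W_1\gtrsim\varepsilon^2\sigma,\qquad W_2\gtrsim\varepsilon^3\sigma^2/r^2 .$$

Conversely, on $E_y$, (3) gives $\rho^2\le2\varepsilon u$ and $\rho^2\le2su$. Since also $\rho<\varepsilon$, we get $\rho^2\le2\varepsilon\sigma$ and $|E_y|\lesssim\varepsilon^2\sigma$.

If $r\ge2\varepsilon$, then $s\ge r/2$, and so $W_2\lesssim\varepsilon^3\sigma^2/r^2$.

If $r<2\varepsilon$, then $s<3\varepsilon$ and $|\theta_\perp|^2\le\min(1,2u/s)\le3\sigma/s$. The part of the hemisphere $\theta\cdot e>0$ on which $|\theta_\perp|^2\le\delta$ has area at most $2\pi\delta$. Polar coordinates about $\mathbf y$ give
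$$W_2\lesssim\int_0^{3\varepsilon}(\sigma/s)^2s^2\,ds\lesssim\varepsilon\sigma^2\asymp\varepsilon^3\sigma^2/r^2 .$$
Together with (2), these bounds prove (a).

**Step 3: proof of (b).** Let $u\ge2\varepsilon$. Then $E_y$ is the whole ball $\{|\mathbf x|<\varepsilon\}$, because $|\mathbf x|+s\le r+2|\mathbf x|$. From $t+r<1$ we get $u<2-2r$, so $r<1-\varepsilon$. Hence $r-\varepsilon<s<1$.

Since $2^{-3/2}\int_{|\mathbf x|<\varepsilon}\rho^2\,d\mathbf x=2^{-3/2}\cdot\frac{8\pi}{15}\varepsilon^5=C_*^{-2}\varepsilon^5$, we obtain
$$C_*^{-2}\varepsilon^5\le W_2\le C_*^{-2}\varepsilon^5(r-\varepsilon)^{-2}. \tag{4}$$
Also $W_1\ge2^{-1/2}\frac{4\pi}3\varepsilon^3\ge2C_*^{-2}\varepsilon^5$. Now (2) gives (b).

**Step 4: proof of (c).** Let $O$ be the interior of $N'_\varepsilon$ or of $N_\varepsilon$. Take $B=0$ and $A=i\omega I$, where
$$\omega=f(t,r)\,(y_1\,dy_2-y_2\,dy_1)$$
and $f\neq0$ is real, smooth and compactly supported in $O$. Radial parallel transport is trivial, so $\varphi=I$, $a=0$ and $b=A$.

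A closed one-form on $O$ has zero integral over each circle of latitude, because that circle bounds a spherical cap in $O$. Hence $\omega$ is orthogonal to all closed forms. By Lemma 5 and (2), a constant $C$ as in (c) must satisfy
$$\int|A|^2\le C^2\int W_2|A|^2 .$$

For $N'_\varepsilon$, let the support of $f$ approach the corner $(t,r)=(\varepsilon,1-\varepsilon)$. Then (4) gives $C\ge(1-2\varepsilon)C_*\varepsilon^{-5/2}$.

For $N_\varepsilon$, take $f$ supported in $\{u<\delta\}$. There $W_2\lesssim\varepsilon\delta^2$ by Step 2. Letting $\delta\to0$ excludes every finite $C$.

**Step 5: proof of (d).** With $z_y=(t+r,0)$, the function $\varphi$ is Lipschitz on $\mathbb D$ and does not depend on $\varepsilon$. So $\|D\varphi\|_{L^2(N_\varepsilon)}$ and $\|D\varphi\|_{L^2(N'_\varepsilon)}$ both increase to $\|D\varphi\|_{L^2(\mathbb D)}<\infty$ as $\varepsilon\to0$. If this limit is zero, there is nothing to prove. Otherwise their ratio tends to $1$, and (b) applies. ∎

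## 3. An averaged gauge

On a curved spacetime, the cut locus can prevent a continuous choice of the ray from $y$ to $z_y$. We therefore average over rays.

We use the following standard facts about globally hyperbolic spacetimes.

- $J^\pm(y)$ is the closure of $I^\pm(y)$. Every point of $J^\pm(y)\setminus I^\pm(y)$ other than $y$ is joined to $y$ by a null geodesic [ON, Chapter 14].
- The null cut time is lower semicontinuous [BEE, 9.33].
- No conjugate point occurs before the cut time [ON, 10.48].

**Lemma 6.** The set $\mathcal L^\pm$ is open in $L^\pm M|_N$, and $\tau$ is smooth on it. Each fibre $\mathcal L^\pm_y$ with $y\in N$ is nonempty and spans $T_yM$.

*Proof.* Openness and smoothness follow from transversality, the implicit function theorem, and lower semicontinuity of the cut time. Since $m\ge3$, every nonempty open piece of the light cone spans $T_yM$. By time reversal, it remains to show that $\mathcal L_y^+\neq\emptyset$.

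If $y\in\Sigma$, take the direction of the sum of a $g$-unit future timelike vector tangent to $\Sigma$ and the $g$-unit normal pointing into $\mho$.

Let $y\in N\setminus\Sigma$. The connected set $\mho$ meets $I^+(y)$. It also meets $I^-(y)$, which is disjoint from $J^+(y)$. Hence it contains a point $z\in J^+(y)\setminus I^+(y)$.

A null geodesic from $y$ to $z$ has no cut point before $z$. It stays in $\mathbb D$, since $\mathbb D$ is causally convex. Stopping just before $z$ and perturbing the direction, we find $T>0$ and a nonempty open set $V\subset L_y^+M$ such that
$$T<\operatorname{cut}(\ell),\qquad\gamma_\ell([0,T])\subset\mathbb D,\qquad\gamma_\ell(T)\in\mho\qquad(\ell\in V).$$

There are no conjugate points on these segments, so $(s,\ell)\mapsto\gamma_\ell(s)$ is an immersion of $(0,T)\times V$. By the Gauss lemma, its tangent spaces are the null hyperplanes $\dot\gamma_\ell(s)^\perp$. A null hyperplane differs from every timelike hyperplane, so the immersion is transversal to $\Sigma$.

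By parametric transversality, $\gamma_\ell|_{(0,T)}$ is transversal to $\Sigma$ for almost every $\ell\in V$. Each such $\ell$ belongs to $\mathcal L^+_y$. ∎

Given $K$, we make the following choices, independently of $n$, $A$ and $B$. Neighbourhoods are relative to $N$ or $\mathcal L^\pm$, and smooth domains are obtained by rounding corners.

- A real function $\chi\in C_c^\infty(N)$ equal to $1$ near $K$.
- A compact smooth domain $\Omega\subset N$ containing a neighbourhood of $\operatorname{supp}\chi$. Then $\chi=0$ on $\partial\Omega\setminus\Sigma$.
- Functions $0\le\kappa^\pm\in C_c^\infty(\mathcal L^\pm)$ with $\int_{\mathcal L_y^\pm}\kappa^\pm=1$ for all $y$ near $\Omega$. They exist by Lemma 6 and a partition of unity.
- Compact smooth domains $\mathcal K^\pm\subset\mathcal L^\pm$ containing neighbourhoods of $\operatorname{supp}\kappa^\pm$.

Put
$$\mathcal K=\mathcal B\cap(\mathcal K^-\times\mathcal K^+),\qquad\mathcal K_0=\mathcal B\cap(\operatorname{supp}\kappa^-\times\operatorname{supp}\kappa^+).$$
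Then $\mathcal K$ is a neighbourhood of $\mathcal K_0$ in $\mathcal B$. The measure on $\mathcal B$ is $d\alpha\,d\beta\,dy$, where $d\alpha$ and $d\beta$ are the fibre measures.

Let $X$ generate the flow $\ell\mapsto(\gamma_\ell(s),\dot\gamma_\ell(s))$. Then $XU^A+A(v)U^A=0$, and $U^A=I$ over $\Sigma$. For a matrix function $Z$ on $\mathcal L^\pm$, put $D_XZ=XZ+A(v)Z-ZB(v)$. Then
$$X\big((U^A)^{-1}ZU^B\big)=(U^A)^{-1}(D_XZ)\,U^B. \tag{5}$$

As in [CLOP] and [OZ], consider $\Phi=U^A(U^B)^{-1}$. It satisfies $D_X\Phi=0$, and $\Phi=I$ over $\Sigma$. With $F=S^B-S^A$, direct multiplication gives
$$\Phi(\beta)-\Phi(\alpha)=U^A(\beta)\,F\,U^B(\alpha)^{-1}=U^A(\alpha)\,(Q-I)\,U^B(\alpha)^{-1}. \tag{6}$$
For $y$ near $\Omega$ and $\alpha=(y,v)\in\mathcal L^-$, define
$$\varphi(y)=\int_{\mathcal L_y^+}\kappa^+\Phi\,d\beta,\qquad Z(\alpha)=\varphi(y)-\Phi(\alpha).$$
Then $\varphi=I$ on $\Sigma$, $Z=0$ over $\Sigma$, and
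$$D\varphi(v)=D_XZ. \tag{7}$$

By Lemma 6, the endomorphism $\mathsf m_y=\int_{\mathcal L_y^-}\kappa^-\,v\otimes v\,d\alpha$ of $T_yM$ is positive definite, uniformly for $y\in\Omega$. Identifying vectors with covectors, every covector $\omega$ at $y$ satisfies
$$\omega=\int_{\mathcal L_y^-}\kappa^-\,\omega(v)\,\mathsf m_y^{-1}v\;d\alpha. \tag{8}$$

Averaging destroys unitarity. The next lemma restores it at a cost independent of $A$ and $B$.

**Lemma 7.** Let $\mathfrak p(H)=H(H^*H)^{-1/2}$. If $f$ is a smooth matrix function whose singular values are all at least $1/2$, then $|D(\mathfrak p\circ f)|\le2|Df|$.

*Proof.* For unitary $U,V$ we have $\mathfrak p(UHV)=U\mathfrak p(H)V$. Differentiating this identity in $U$ and $V$ shows that $D(\mathfrak p\circ f)=d\mathfrak p_f(Df)$.

The same identity reduces the bound on $d\mathfrak p_H$ to the case $H=\operatorname{diag}(s_i)$ with $s_i\ge1/2$. Differentiating the polar decomposition there gives
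$$d\mathfrak p_H(E)_{ij}=\frac{(E-E^*)_{ij}}{s_i+s_j}.$$
Hence $|d\mathfrak p_H(E)|\le2|E|$. ∎

**Proof of Theorem 2(a).** By (6),
$$U^A(\alpha)^{-1}Z(\alpha)\,U^B(\alpha)=\int_{\mathcal L_y^+}\kappa^+\,(Q-I)\,d\beta. \tag{9}$$
Apply $X$ to both sides. By (5) and (7), the result on the left has norm $|D\varphi(v)|$. On the right, differentiate under the integral in a local trivialisation of $L^+M$.

Now use (8), together with $\operatorname{dist}(\varphi(y),U(n))\le|Z(\alpha)|$. For $y\in\Omega$ this gives
$$|D\varphi(y)|+\operatorname{dist}(\varphi(y),U(n))\le C\int_{(\mathcal K_0)_y}\big(|Q-I|+|dQ|\big)\,d\alpha\,d\beta .$$
The constant depends only on the geometric choices. Hölder's inequality gives the first estimate.

If $F$ has operator norm at most $1/2$ on $\mathcal K_0$, then (6) shows that $\varphi(y)$ is within $1/2$ of a unitary matrix in operator norm. Take $\psi=\mathfrak p\circ\varphi\in\mathscr G_K$ and apply Lemma 7. ∎

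The closeness hypothesis was used only on $\mathcal K_0$.

## 4. Proof of Theorem 2(b)

In this section and the next, $A,B\in\mathcal A^k_R$, and all bounds are uniform on this class. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and pairing of $L^2(\Omega)$. Operators on scalar forms, and pairings with scalar forms, are applied entrywise to matrix-valued forms.

**Lemma 8.** The function $U^A$ is bounded in $C^1\cap H^k(\mathcal K^\pm)$. Consequently $\varphi$ is bounded in $C^1\cap H^k(\Omega)$.

*Proof.* Flow backwards from small balls $W$ in the hypersurface $L^\pm M|_\Sigma$ to which $X$ is transversal. This covers $\mathcal K^\pm$ by finitely many flow boxes $[0,T]\times W\subset L^\pm M|_N$. In each box,
$$\partial_sU=\mathsf aU,\qquad U|_{s=0}=I,$$
where $\mathsf a=A(v)$ is bounded in $C^1\cap H^k$. Differentiating the equation once gives the $C^1$ bound.

For the Sobolev bound we use the product estimate
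$$\|f_1f_2\|_{H^j}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{H^j}+\|f_1\|_{H^j}\|f_2\|_{L^\infty}.$$
Since $U$ is unitary, it gives
$$\|U(s)\|_{H^k(W)}\le C+C\int_0^s\big(\|U(s')\|_{H^k(W)}+\|\mathsf a(s')\|_{H^k(W)}\big)ds'.$$
Gronwall's inequality bounds all derivatives of order at most $k$ along $W$. The remaining derivatives are bounded by induction on $j\le k$, using
$$\|\partial_sU\|_{H^{j-1}}=\|\mathsf aU\|_{H^{j-1}}\le C(1+\|U\|_{H^{j-1}}).$$
The claim for $\varphi$ follows from $\Phi=U^A(U^B)^*$ and the product estimate. ∎

We first deal with data that are far apart.

**Lemma 9.** Let $\delta_0>0$. Let $\|\cdot\|_*$ be a continuous seminorm on $C(\mathcal K;\mathbb C^{n\times n})$ that vanishes only on functions vanishing on $\mathcal K_0$. Then there is $C$ such that $d_K(A,B)\le C\|F\|_*$ whenever $\sup_{\mathcal K_0}|F|\ge\delta_0$.

*Proof.* By Lemma 8 and Arzelà–Ascoli, the functions $F$ in question have compact closure. The seminorm is positive on this closure, so it has a positive lower bound there. On the other hand, $d_K(A,B)\le\|A-B\|_{L^2(K)}\le2R$. ∎

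Next we move the derivative from the data onto a test form. For a real one-form $\eta\in H^1(\Omega)$, put
$$\tilde\eta(\alpha)=\kappa^-(\alpha)\,\chi(y)\,\eta(\mathsf m_y^{-1}v),\qquad T_0\eta=\kappa^+(\beta)\,\tilde\eta,\qquad T_1\eta=-\kappa^+(\beta)\,(X+\operatorname{div}X)\tilde\eta .$$
These functions do not depend on $A$ or $B$. The $T_i\eta$ are supported in $\mathcal K_0$, and $\|T_i\eta\|_{L^2(\mathcal K)}\le C\|\eta\|_{H^1(\Omega)}$.

By (7) and (8), $(\chi D\varphi,\eta)=\int_{\mathcal L^-}\tilde\eta\,D_XZ$. Integrate by parts. There is no boundary term, because $Z=0$ over $\Sigma$. Writing $G=U^A(\beta)FU^B(\alpha)^{-1}$ and using (6), we get
$$(\chi D\varphi,\eta)=\int_{\mathcal K}\Big[(T_1\eta)\,G+(T_0\eta)\big(A(v)G-GB(v)\big)\Big]. \tag{10}$$
In particular,
$$|(\chi D\varphi,\eta)|\le C\|F\|_{L^2(\mathcal K_0)}\|\eta\|_{H^1(\Omega)}. \tag{11}$$

Interpolating (11) directly would give only the exponent $(k-1)/k$, because Lemma 8 bounds $D\varphi$ only in $H^{k-1}$. We recover the missing derivative by a linear version of passing to a Coulomb gauge (compare [U]).

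Let $\Pi$ be the orthogonal projection of $L^2$ one-forms on $\Omega$ onto $(dH_0^1(\Omega))^\perp$. Then $(1-\Pi)\eta=dw$, where $w\in H^1_0(\Omega)$ solves $d^*dw=d^*\eta$. By elliptic regularity, $\Pi$ is bounded on $H^j(\Omega)$ for every $j\ge0$.

Let $\Lambda\ge1$ be the self-adjoint operator on real $L^2$ one-forms such that $\Lambda^k$ has domain $H^k(\Omega)$ and $\|\Lambda^k\eta\|=\|\eta\|_{H^k}$. By interpolation [LM, Chapter 1], $\Lambda^j$ has domain $H^j(\Omega)$ for $0\le j\le k$, with equivalent norms.

For $0<h\le1$, let $e_1,\dots,e_{n_h}$ be the orthonormal eigenforms of $\Lambda$ with eigenvalue at most $1/h$. Let $P_h$ be the orthogonal projection onto their span. Then
$$\|(1-P_h)\eta\|\le Ch^j\|\eta\|_{H^j}\quad(0\le j\le k),\qquad\|P_h\eta\|_{H^1}\le Ch^{-1}\|\eta\|,\qquad n_h\le Ch^{-m}. \tag{12}$$
The last bound is the usual eigenvalue count. It follows from the second bound and the Poincaré inequality on $O(h^{-m})$ cells whose diameter is a small multiple of $h$.

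Let $\mathcal V_h$ be the list of the forms $e_j$ and $\Pi e_j$, $j\le n_h$. Put
$$[\omega]_h^2=\|P_h\omega\|^2+\|P_h\Pi\omega\|^2=\sum_{\eta\in\mathcal V_h}|(\omega,\eta)|^2 .$$

**Lemma 10.** There is $\delta_0\in(0,1/4]$ such that, if $\sup_{\mathcal K_0}|F|\le\delta_0$, then for all $0<h\le1$,
$$d_K(A,B)\le C\big(h^k+[\chi D\varphi]_h\big).$$

*Proof.* Put $\omega=\chi D\varphi$, and define $w\in H_0^1(\Omega)$ by $dw=(1-\Pi)\omega$. The function $w$ is smooth. We have
$$\omega=d\big(\chi(\varphi-I)\big)+E,\qquad E=\chi(A\varphi-\varphi B)-(\varphi-I)\,d\chi .$$
By Lemma 8, $E$ is bounded in $C^1\cap H^k$, and $\omega$ is bounded in $H^{k-1}$.

The function $\chi(\varphi-I)$ vanishes on $\partial\Omega$. Hence $\Pi\omega=\Pi E$, which is bounded in $H^k$. By (12),
$$\|\Pi\omega\|\le[\omega]_h+Ch^k. \tag{13}$$

To estimate $w$, solve $d^*d\zeta=w$ with $\zeta\in H_0^1(\Omega)$. Then $\|d\zeta\|_{H^1}\le C\|w\|$, and
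$$\|w\|^2=(dw,d\zeta)=(\omega,d\zeta)=(P_h\omega,d\zeta)+\big((1-P_h)\omega,(1-P_h)d\zeta\big).$$
By (12), the last term is at most $Ch^{k-1}\cdot h\|w\|$ in absolute value. So
$$\|w\|\le C\big([\omega]_h+h^k\big). \tag{14}$$
Applying (11) to $(\omega,d\zeta)$ instead gives $\|w\|\le C\delta_0$.

Moreover, $w=\chi(\varphi-I)+w'$, where $w'\in H^1_0(\Omega)$ solves $d^*dw'=d^*E$. The right side is bounded in $L^\infty$. The $W^{2,q}$ estimate with $q>m$ therefore bounds $w'$, and hence $w$, in $C^1$. A function that is bounded in $C^1(\Omega)$ and small in $L^2(\Omega)$ is uniformly small. So we may fix $\delta_0\le1/4$ such that $|w|\le1/4$.

By (6), $\varphi$ is within $\delta_0$ of $U(n)$. Thus $\varphi-w$ has singular values at least $1/2$, and it equals $I$ on $\Sigma\cap\Omega$. Hence $\mathfrak p\circ(\varphi-w)\in\mathscr G_K$. On $K$,
$$D(\varphi-w)=\Pi\omega-(Aw-wB).$$
Lemma 7, (13) and (14) finish the proof. ∎

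**Proof of Theorem 2(b).** Put $\delta=\|F\|_{L^2(\mathcal K)}$. Since $d_K\le 2R$, we may assume $\delta\le1$. If $\sup_{\mathcal K_0}|F|\ge\delta_0$, Lemma 9 gives $d_K\le C\delta$, which implies both estimates.

Suppose that $\sup_{\mathcal K_0}|F|\le\delta_0$. We have $Q-I=(S^A)^{-1}F$, and $S^A$ is bounded in $C^1$ by Lemma 8. So part (a) gives the first estimate.

By (11), (12) and the boundedness of $\Pi$ on $H^1$, we have $[\chi D\varphi]_h\le C\delta/h$. Lemma 10 gives
$$d_K(A,B)\le C(h^k+\delta/h).$$
Take $h=\delta^{1/(k+1)}$, or let $h\to0$ if $\delta=0$. ∎

## 5. The upper bound in Theorem 3

The usual method [MNP, S1] estimates $S^A$ in $L^2$ and then applies Hölder stability. We instead estimate directly the integrals that appear in (10).

The domains $\mathcal K^\pm$ have dimension $2m-2<2k$, so $H^k(\mathcal K^\pm)\subset C(\mathcal K^\pm)$. Let $(a_i)$ and $(b_j)$ be real orthonormal bases of $H^k(\mathcal K^-)$ and $H^k(\mathcal K^+)$. The sums $\sum_ia_i(\alpha)^2$ and $\sum_jb_j(\beta)^2$ are squared norms of evaluation functionals, so they are uniformly bounded.

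Let $\mathcal T_h$ be the list consisting of the constant function $1$ and the functions $T_0\eta$ and $T_1\eta$ for $\eta\in\mathcal V_h$. Define an $\ell^2$-valued function on $\mathcal K$ and a linear map by
$$\Theta_h(\alpha,\beta)=\big(a_i(\alpha)\,b_j(\beta)\,\theta(\alpha,\beta)\big)_{i,j,\ \theta\in\mathcal T_h},\qquad \mathcal M_hF=\int_{\mathcal K}\Theta_h\otimes F .$$
By (12),
$$\int_{\mathcal K}|\Theta_h|^2\le C\Big(1+\sum_{\eta\in\mathcal V_h}\|\eta\|_{H^1}^2\Big)\le Ch^{-m-2}. \tag{15}$$

**Lemma 11.** For $A,B\in\mathcal A^k_R$ and $0<h\le1$,
$$d_K(A,B)\le C\big(h^k+|\mathcal M_h(S^A-S^B)|\big).$$

*Proof.* Each entry of $G$, $A(v)G$ and $GB(v)$ in (10) is a sum of at most $n^3$ terms of the form $a(\alpha)\,b(\beta)$ times an entry of $F$. By Lemma 8, the factors $a$ and $b$ are bounded in $H^k(\mathcal K^-)$ and $H^k(\mathcal K^+)$. Expanding them in the two bases and using Cauchy–Schwarz gives
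$$\Big|\int_{\mathcal K}ab\,\theta F\Big|^2\le C\sum_{i,j}\Big|\int_{\mathcal K}a_ib_j\,\theta F\Big|^2 .$$
Use this in (10) and sum over $\eta\in\mathcal V_h$. We obtain
$$[\chi D\varphi]_h\le C|\mathcal M_hF|. \tag{16}$$
If $\sup_{\mathcal K_0}|F|\le\delta_0$, Lemma 10 now gives the claim.

Otherwise, let $\|F\|_*$ be the norm of the components of $\mathcal M_hF$ with $\theta=1$. This seminorm is continuous and does not depend on $h$. By Stone–Weierstrass, the products $a_ib_j$ span a dense subspace of $C(\mathcal K)$. So $\|F\|_*=0$ forces $F=0$ almost everywhere on $\mathcal K$, and hence everywhere on $\mathcal K_0$. Lemma 9 applies. ∎

Extend $\Theta_h$ by zero outside $\mathcal K$, and put
$$\widehat{\mathcal M}=\frac1J\sum_{l=1}^J\frac{\Theta_h(\Gamma_l)\otimes Y_l}{\nu(\Gamma_l)}.$$
This is an average of i.i.d. Hilbert-space-valued variables with mean $\mathcal M_hS^A$. By (15),
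$$\mathbb E_A\big|\widehat{\mathcal M}-\mathcal M_hS^A\big|^2\le CJ^{-1}h^{-m-2}.$$

Choose a sequence $(A_j)$ in $\mathcal A^k_R$ whose image under $A\mapsto\mathcal M_hS^A$ is dense in the image of $\mathcal A^k_R$. Let $\hat A$ be the first $A_j$ for which $|\mathcal M_hS^{A_j}-\widehat{\mathcal M}|$ is within $h^k$ of its infimum over $j$. This estimator is measurable, and
$$|\mathcal M_h(S^{\hat A}-S^A)|\le2\big|\widehat{\mathcal M}-\mathcal M_hS^A\big|+h^k .$$
By Lemma 11,
$$\mathbb E_A\,d_K(\hat A,A)^2\le C\big(h^{2k}+J^{-1}h^{-m-2}\big).$$
Taking $h=J^{-1/(2k+m+2)}$ proves the upper bound. ∎

## 6. Lower bounds

We use oscillations with timelike frequency. These are the standard source of instability for the unbroken light ray transform; see [BMO].

Choose coordinates $(y^0,y')$ centred at an interior point of $K\setminus\Sigma$, with $g$ Minkowskian at that point. By strong causality, the point has a causally convex neighbourhood $O\subset K\setminus\Sigma$, relatively compact in the chart, on which every null vector satisfies $|v'|\le2|v^0|$. After multiplying the coordinates by a constant, we may assume $O\supset[-2\pi,2\pi]^m$.

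Every null geodesic segment meets $O$ in at most one interval. Parametrised by $y^0$, this interval has bounded length. On it $|\dot\gamma'|\le2$, and $|\ddot\gamma|\le C$ by the geodesic equation.

Fix a real $\zeta\in C_c^\infty((-2\pi,2\pi)^m)$ equal to $1$ on $[-\pi,\pi]^m$. For an integer $L\ge1$ let
$$\Xi=\{\xi\in\mathbb Z^m:\ L\le\xi_0\le2L,\ |\xi'|\le L/4\},\qquad\#\Xi\asymp L^m .$$
For $\xi\in\Xi$ and $\mathbf c\in\mathbb R^\Xi$ put
$$f_\xi=\zeta\cos(\xi\cdot y),\qquad\omega_\xi=L^{-1}\big(\partial_1f_\xi\,dy^0-\partial_0f_\xi\,dy^1\big),\qquad A_{\mathbf c}=i\sum_{\xi\in\Xi} \mathbf c_\xi\,\omega_\xi\,I .$$

**Lemma 12.** The following hold with constants independent of $L$.

(i) $\|A_{\mathbf c}\|_{H^j}\le C_jL^j|\mathbf c|_{\ell^2}$ and $\|\omega_\xi\|_{C^j}\le C_jL^j$.

(ii) $d_K(A_{\mathbf c},A_{\mathbf c'})\ge C^{-1}|\mathbf c-\mathbf c'|_{\ell^2}$.

(iii) $|S^{A_{\mathbf c}}-S^{A_{\mathbf c'}}|\le CL^{-1}|\mathbf c-\mathbf c'|_{\ell^1}$ on every once-broken null geodesic.

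*Proof.* Part (i) follows from the Leibniz rule and orthogonality of trigonometric functions.

For (ii), let $\eta$ be a closed one-form on $O$. In the Euclidean metric of the chart,
$$\int\langle\omega_\xi,\eta\rangle\,dy=L^{-1}\int f_\xi\,(\partial_0\eta_1-\partial_1\eta_0)\,dy=0 .$$
So Lemma 5 gives $d_K(A_{\mathbf c},A_{\mathbf c'})\gtrsim\|A_{\mathbf c-\mathbf c'}\|_{L^2(O)}$. On $[-\pi,\pi]^m$, the $dy^1$ component of $\omega_\xi$ is $(\xi_0/L)\sin(\xi\cdot y)$. These functions are orthogonal and their norms are bounded below. This proves (ii).

For (iii), the connections are scalar, so $S^{A_{\mathbf c}}=\exp(-\int A_{\mathbf c})$. It suffices to show that $|\int_\gamma\omega_\xi|\le C/L$ for each null segment $\gamma$. This integral is the real part of
$$\int e^{i\xi\cdot\gamma}\rho\,dy^0,$$
where $\rho$ and $\dot\rho$ are uniformly bounded. The phase has first derivative $\xi_0+\xi'\cdot\dot\gamma'\ge L/2$ and second derivative $O(L)$. One integration by parts gives the bound. ∎

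**Proof of Theorem 2(c).** Fix an integer $j\ge k$ and one $\xi\in\Xi$. Take $B=0$ and $A=i\delta L^{-j}\omega_\xi I$. For a small fixed $\delta>0$, Lemma 12 shows that $A\in\mathcal A^k_R$ for all $L$, and that
$$d_K(A,0)\gtrsim L^{-j},\qquad\|S^A-I\|_{L^\infty(\mathcal B)}\lesssim L^{-j-1}.$$
Taking $j=k$ and $L\to\infty$ shows that the Hölder exponent cannot exceed $k/(k+1)$.

Since $A$ is bounded in $C^j$, so is $S^A$ on any compact smooth domain in $\mathcal B$. Interpolation on that domain gives
$$\|S^A-I\|_{H^s}\lesssim L^{-(j+1)(1-s/j)}.$$
If $s<1$, choose $j$ with $s<j/(j+1)$. The right side is then $o(L^{-j})$, so no Lipschitz estimate holds in $H^s$. ∎

**Proof of the lower bound in Theorem 3.** We use Assouad's lemma in the following form [T, Theorem 2.12]. Suppose that laws are indexed by $\mathbf z\in\{0,1\}^\Xi$, and that any two Hamming neighbours have Kullback–Leibler divergence at most $C$. Then every estimator $\hat{\mathbf z}$ satisfies
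$$\max_{\mathbf z}\mathbb E_{\mathbf z}|\hat{\mathbf z}-\mathbf z|_{\ell^2}^2\ge\tfrac14e^{-C}\,\#\Xi .$$

Take $L=\lceil J^{1/(2k+m+2)}\rceil$. Let $A^{\mathbf z}=A_{\mathbf c}$ with $\mathbf c=\delta L^{-k-m/2}\mathbf z$. Since $k\ge m>m/2+1$, Lemma 12(i) and Sobolev embedding give $A^{\mathbf z}\in\mathcal A^k_R$ for a small fixed $\delta$. By Lemma 12(iii), the divergence between neighbours is at most
$$CJL^{-2k-m-2}\le C .$$

Given an estimator $\hat A$, let $\hat{\mathbf z}$ minimise $d_K(\hat A,A^{\mathbf z})$. The triangle inequality and Lemma 12(ii) give
$$2\,d_K(\hat A,A^{\mathbf z})\ge d_K(A^{\hat{\mathbf z}},A^{\mathbf z})\gtrsim L^{-k-m/2}|\hat{\mathbf z}-\mathbf z|_{\ell^2}.$$
Hence
$$\max_{\mathbf z}\mathbb E_{\mathbf z}\,d_K(\hat A,A^{\mathbf z})^2\gtrsim L^{-2k-m}\,\#\Xi\asymp J^{-2k/(2k+m+2)}. \qquad ∎$$

## 7. Proof of Theorem 4

For a light-sink connection, transport along the radial leg is trivial. So $S^A=P^A_{y\leftarrow x}$. Take $\Omega\subset\operatorname{int}N_\varepsilon$, and make two substitutions in Sections 3–5.

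- Let $\mathcal L^-$ be the open set of $(x,y)\in\mathcal F_\varepsilon$ with $y\in\operatorname{int}N_\varepsilon$ whose segment lies in $\{r>\varepsilon/2\}$. Let $v$ be the unit vector from $x$ to $y$, let $X=\partial$, and let $U^A=P^A_{y\leftarrow x}$.
- Let each fibre $\mathcal L_y^+$ be a single point, with $U^A=I$.

Each fibre of $\mathcal L^-$ contains a radial segment, so its directions form a nonempty open subset of the light cone. The equation $XU^A+A(v)U^A=0$ holds on $\mathcal L^-$. Now $\varphi=I$ and $D\varphi=A-B$. Formulas (5)–(11) remain valid. There is no boundary term in (10), because $\tilde\eta$ has compact support in a manifold without boundary.

Lemma 8 also remains valid. Locally $P^A_{y\leftarrow x}=V(y,v)V(x,v)^{-1}$, where $V$ solves the transport equation in a flow box around the segment. The proof of Lemma 8 bounds $V$ in $C^1\cap H^k$. The maps $(x,y)\mapsto(y,v)$ and $(x,y)\mapsto(x,v)$ are submersions, so pulling back by them preserves these bounds on compact sets.

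Since $\chi(A-B)$ is itself bounded in $H^k$, (12) gives, in place of Lemma 10,
$$\|A-B\|_{L^2(K)}\le[\chi(A-B)]_h+Ch^k .$$
Together with (11), this gives the Hölder estimate as in Section 4.

If $k\ge4$, then $\dim\mathcal F_\varepsilon=7<2k$, so (15) and (16) hold with $m=4$. The estimator of Section 5 then attains the rate $J^{-k/(2k+6)}$.

For the lower bounds, use the light-sink forms $\omega_\xi=f_\xi\,(dt+dr)$ in Section 6. Parts (i) and (iii) of Lemma 12 are unchanged. Part (ii) holds for the $L^2(K)$ norm, by orthogonality of the functions $\cos(\xi\cdot y)$ on $[-\pi,\pi]^4$. The arguments of Section 6 then show that the exponent and the rate are optimal. ∎
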